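\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{An Elementary Proof of the Nuclearity of Dual Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A05, 43A40, 46A11}

\keywords{character group, $k_\omega$ space, nuclear group, Kolmogoroff numbers, approximate rank, strongly reflexive group}

\begin{abstract}
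We give a short, self--contained proof of Au\ss{}enhofer's theorem that the character group of a nuclear $k_\omega$--group is nuclear and completely metrizable. Nuclearity is derived directly from the definition, using linear algebra and the theorems of Tychonoff and Hahn--Banach.
\end{abstract}

\maketitle

\section{Introduction}

The nuclear groups of Banaszczyk (\cite{Buch}) form a class of abelian topological groups which contains the locally compact abelian groups as well as Grothendieck's nuclear spaces. A large part of Pontryagin duality extends to this class.

Throughout, groups are abelian and vector spaces are real. The {\bf character group} $G^\wedge$ of a topological group $G$ consists of the continuous homomorphisms from $G$ to the unit circle $\T$ and carries the topology of uniform convergence on compact sets. It is known that $G^\wedge$ is nuclear whenever $G$ is nuclear and metrizable (see (16.1) in \cite{Buch} and (20.36) in \cite{Diss}). The counterpart for $k_\omega$--groups is the main theorem of \cite{A}:

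\begin{Theorem}[Au\ss{}enhofer, (6.11) in \cite{A}]
The character group of a nuclear $k_\omega$--group is nuclear and completely metrizable.
\end{Theorem}

The proof in \cite{A}, which is the only one known to us, combines Bauhardt's estimates for Hilbert numbers, a quantitative representation of locally quasi--convex groups by means of vector groups, five results of \cite{Buch} on ellipsoids, lattices and polars, and a completion argument which lowers a constant. None of these is used here. Instead, we regard the pairing between $G$ and $G^\wedge$ as a real matrix and measure its entrywise distance to the matrices of small rank. This distance is detected by finitely many characters, and a bound for it immediately gives the estimate required for the nuclearity of $G^\wedge$.

Several ideas are borrowed. The plan of collecting finite obstructions to nuclearity into an equicontinuous null sequence, and of covering a compact set by finitely many translates of a small neighborhood, comes from \cite{A} (see (4.4), (5.14) and (6.8) there). Lifting characters to linear functionals in order to estimate polars is Banaszczyk's method ((8.1) and (16.4) in \cite{Buch}). We need only a weak form of his lifting lemma, and obtain it from the rounding technique of Beck and Fiala (\cite{BF}) and of B\'ar\'any and Grinberg (\cite{BG}). The relation between Kolmogoroff numbers and entrywise approximation by matrices of small rank is familiar in approximation theory; see \cite{KMR}.

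Section 2 contains the definitions and two simple facts about the distance to matrices of small rank. In section 3 we estimate this distance in a nuclear group. The theorem is proved in section 4, where we also recall its consequences for vector spaces and for strong reflexivity.

\section{Kolmogoroff numbers and matrices of small rank}

For symmetric convex subsets $X,Y$ of a vector space $E$ and $k\in\N=\{1,2,\ldots\}$, the $k$--th {\bf Kolmogoroff number} is
$$d_k(X,Y):=\inf\{c>0\mid X\subseteq cY+L\ \text{for some subspace $L\le E$ with}\ \dim L<k\}.$$

\begin{Definition}[\cite{Buch}]\label{nuclear}
Let $A,B$ be subsets of a group $G$. We write $(d_k(A,B))\le(c_k)$ if one can find a vector space $E$, symmetric convex sets $X,Y\subseteq E$, a subgroup $H$ of $E$ and a homomorphism $\phi:H\to G$ with
$$A\subseteq\phi(X\cap H),\qquad \phi(Y\cap H)\subseteq B,\qquad d_k(X,Y)\le c_k\quad(k\in\N).$$
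A Hausdorff group is {\bf nuclear} if, given a neighborhood $U$ of the neutral element, $c>0$ and $m\in\N$, some neighborhood $W$ of the neutral element satisfies $(d_k(W,U))\le(ck^{-m})$.
\end{Definition}

\begin{Notation}
For a homomorphism $\chi$ from a group to $\T$ and an element $x$ of that group, we define $[x,\chi]\in(-\frac12,\frac12]$ by $\chi(x)=e^{2\pi i[x,\chi]}$. For a subset $A$ of a topological group $G$ and $\eps>0$, let
\begin{align*}
A^\triangleright&:=\{\chi\in G^\wedge\mid |[x,\chi]|\le\tfrac14\ \text{for all}\ x\in A\},\\
V(A,\eps)&:=\{\chi\in G^\wedge\mid |[x,\chi]|<\eps\ \text{for all}\ x\in A\}.
\end{align*}
The sets $V(K,\eps)$, with $K$ nonempty and compact, form a neighborhood basis of the neutral element of $G^\wedge$.
\end{Notation}

By a matrix we mean any function $R:A\times S\to\R$, where $A$ and $S$ may be infinite. Its rank is the dimension of the span of the columns $R(\cdot,\chi)$, $\chi\in S$. The rank is at least $k$ if and only if some $k\times k$ minor is nonzero.

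\begin{Definition}
For nonempty sets $A\subseteq G$ and $S\subseteq G^\wedge$ and for $k\in\N$, we put
$$\rho_k(A,S):=\inf\Big\{\sup_{a\in A,\ \chi\in S}\big|[a,\chi]-R(a,\chi)\big|\ \Big|\ R:A\times S\to\R,\ \operatorname{rank}R<k\Big\}.$$
\end{Definition}

\begin{Lemma}\label{finite}
If $\rho_k(A,S)>c>0$, then $\rho_k(A,S')>c$ for some nonempty finite set $S'\subseteq S$.
\end{Lemma}

\begin{proof}
Choose $c'$ with $c<c'<\rho_k(A,S)$. Let $Q$ be the set of all matrices on $A\times S$ which differ from $[\cdot,\cdot]$ by at most $c'$ in every entry. By Tychonoff's theorem, $Q$ is compact in $\R^{A\times S}$. Every member of $Q$ has a nonzero $k\times k$ minor, and the nonvanishing of a given minor is an open condition. So there are finitely many such minors which have no common zero in $Q$. Let $S'$ be the set of characters occurring in them. A matrix on $A\times S'$ which differs from $[\cdot,\cdot]$ by at most $c'$ in every entry extends to a member of $Q$, and therefore has rank at least $k$. Thus $\rho_k(A,S')\ge c'$.
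\end{proof}

\begin{Lemma}\label{transfer}
Let $\eps>0$. If $\rho_k(A,S)\le\eps c_k$ for all $k\in\N$, then $(d_k(S,V(A,\eps)))\le(c_k)$ holds in $G^\wedge$.
\end{Lemma}

\begin{proof}
Let $\R^{(S)}$ be the vector space with basis $(e_\chi)_{\chi\in S}$. In $E:=\R^{(S)}\times\R^A$, the vectors $x_\chi:=(e_\chi,[\cdot,\chi])$ are linearly independent. Hence $\phi(x_\chi):=\chi$ defines a homomorphism $\phi:H\to G^\wedge$ on the group $H$ which they generate. Put
$$X:=\operatorname{conv}\{\pm x_\chi\mid\chi\in S\},\qquad Y:=\R^{(S)}\times(-\eps,\eps)^A.$$
Clearly $S\subseteq\phi(X\cap H)$. An element $h=(u,v)$ of $H$ satisfies $\phi(h)(a)=e^{2\pi iv(a)}$ for all $a\in A$, so $\phi(Y\cap H)\subseteq V(A,\eps)$. Finally, for $c>c_k$ there is a matrix $R$ of rank less than $k$ with $|[a,\chi]-R(a,\chi)|<\eps c$ on $A\times S$. If $L$ is the span of the vectors $(0,R(\cdot,\chi))$, then $\dim L<k$, and the symmetric convex set $cY+L$ contains every $x_\chi$, hence $X$. Therefore $d_k(X,Y)\le c_k$.
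\end{proof}

\section{A property of nuclear groups}

In the next two lemmas, $X$ and $Y$ are nonempty symmetric convex subsets of a vector space $E$ such that
\begin{equation}\label{small}
d_k(X,Y)<\tfrac18k^{-3}\qquad(k\in\N),
\end{equation}
and $p$ is the Minkowski functional of $Y$ on its linear span $\langle Y\rangle$. The case $k=1$ gives $X\subseteq\frac18Y\subseteq Y$. Whenever $d_k(X,Y)<\delta$, the definition of $d_k$ provides a map $\ell:X\to\langle Y\rangle$, not necessarily linear, with
\begin{equation}\label{approx}
\dim\langle\ell(X)\rangle<k\qquad\text{and}\qquad p(x-\ell(x))\le\delta\quad(x\in X).
\end{equation}

\begin{Lemma}\label{rounding}
Let $x_1,\ldots,x_N\in X$, $\alpha_1,\ldots,\alpha_N\in[-\frac14,\frac14]$ and $t_1,\ldots,t_N\in\R$. There are integers $n_1,\ldots,n_N$ such that
$$p\Big(\sum_j(n_j-t_j)x_j\Big)\le\frac12\qquad\text{and}\qquad\Big|\sum_j(n_j-t_j)\alpha_j\Big|\le\frac18.$$
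\end{Lemma}

\begin{proof}
We change the $t_j$ step by step. Let $J:=\{j\mid t_j\notin\Z\}$ and suppose that $|J|=k+1$ with $k\ge1$. Take $\ell$ as in \eqref{approx} with $\delta=\frac18k^{-3}$. The $k+1$ vectors $(\ell(x_j),\alpha_j)$, $j\in J$, lie in a space of dimension at most $k$, so they satisfy a nontrivial relation
$$\sum_{j\in J}s_j(\ell(x_j),\alpha_j)=0.$$
Multiply $(s_j)$ by the least positive factor for which one of the numbers $t_j+s_j$, $j\in J$, is an integer. Then $|s_j|<1$ for all $j\in J$. Now replace $t_j$ by $t_j+s_j$ for $j\in J$. The set $J$ becomes smaller, $\sum t_j\alpha_j$ does not change, and $\sum t_jx_j$ changes by the vector $\sum_{j\in J}s_j(x_j-\ell(x_j))$, whose seminorm is at most $\frac18(k+1)k^{-3}\le\frac14k^{-2}$.

We repeat this until $|J|\le1$; each value of $k$ occurs at most once. The remaining non--integer, if there is one, is rounded to a nearest integer. This last step changes $\sum t_j\alpha_j$ by at most $\frac18$, and $\sum t_jx_j$ by a vector of seminorm at most $\frac1{16}$. It remains to note that $\frac1{16}+\frac14\sum_kk^{-2}=\frac1{16}+\frac{\pi^2}{24}<\frac12$.
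\end{proof}

\begin{Lemma}\label{lifting}
Let $H$ be a subgroup of $E$ and $\psi:H\to\T$ a homomorphism with $|[y,\psi]|\le\frac14$ for all $y\in Y\cap H$. Then there is a linear functional $f$ on $\langle Y\rangle$ such that $|f|\le p$ and $f(x)=[x,\psi]$ for all $x\in X\cap H$.
\end{Lemma}

\begin{proof}
Let $x_1,\ldots,x_N\in X\cap H$ and $\alpha_j:=[x_j,\psi]$. Since $X\subseteq Y$, we have $|\alpha_j|\le\frac14$. We claim that
$$\Big|\sum_jt_j\alpha_j\Big|\le p\Big(\sum_jt_jx_j\Big)\qquad(t_1,\ldots,t_N\in\R).$$
Otherwise, after scaling, $\sum t_j\alpha_j=\frac12$ and $p(\sum t_jx_j)<\frac12$. With the integers $n_j$ from \ref{rounding}, the vector $h:=\sum n_jx_j$ satisfies $p(h)<1$, so $h\in Y\cap H$. But $\psi(h)=e^{2\pi i\sum n_j\alpha_j}$ and $\sum n_j\alpha_j\in[\frac38,\frac58]$, which contradicts $|[h,\psi]|\le\frac14$.

By the claim, $\sum t_jx_j\mapsto\sum t_j[x_j,\psi]$ is a well defined linear functional on $\langle X\cap H\rangle$ dominated by $p$. The Hahn--Banach theorem extends it to $\langle Y\rangle$.
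\end{proof}

\begin{Proposition}\label{key}
Let $G$ be a nuclear group, $U$ a neighborhood of $0$, $c>0$ and $m\in\N$. There is a neighborhood $W\subseteq U$ of $0$ such that
$$\rho_k(W,U^\triangleright)\le ck^{-m}\qquad(k\in\N).$$
\end{Proposition}

\begin{proof}
We may assume that $c\le\frac18$ and $m\ge3$. Choose a neighborhood $W$ of $0$ with $(d_k(W,U))\le(\frac c2k^{-m})$, and let $E,X,Y,H,\phi$ be as in \ref{nuclear}. Then \eqref{small} holds; in particular $X\subseteq Y$, and so $W\subseteq U$. For every $w\in W$ fix $x_w\in X\cap H$ with $\phi(x_w)=w$. For every $\chi\in U^\triangleright$, Lemma \ref{lifting} applies to $\chi\circ\phi$ and yields a linear functional $f_\chi$ with $|f_\chi|\le p$ and $f_\chi(x_w)=[w,\chi]$ for all $w\in W$.

Given $k$, take $\ell$ as in \eqref{approx} with $\delta=ck^{-m}$ and put $R(w,\chi):=f_\chi(\ell(x_w))$. The column $R(\cdot,\chi)$ depends linearly on the restriction of $f_\chi$ to $\langle\ell(X)\rangle$, so $\operatorname{rank}R<k$. Moreover,
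\[
\big|[w,\chi]-R(w,\chi)\big|=\big|f_\chi(x_w-\ell(x_w))\big|\le ck^{-m}.\qedhere
\]
\end{proof}

\section{Dual groups of nuclear $k_\omega$--groups}

\begin{Definition}\label{komega}
A Hausdorff group $G$ is a {\bf $k_\omega$--group} if it contains nonempty compact sets $K_1\subseteq K_2\subseteq\ldots$ such that every compact set lies in some $K_n$, and a set $O\subseteq G$ is open as soon as $O\cap K_n$ is open in $K_n$ for every $n$.
\end{Definition}

\begin{Theorem}\label{main}
The character group of a nuclear $k_\omega$--group $G$ is nuclear and completely metrizable.
\end{Theorem}

\begin{proof}
Let $(K_n)$ be as in \ref{komega}. The sets $V_n:=V(K_n,\frac1{4n})$ form a decreasing neighborhood basis of the neutral element of the Hausdorff group $G^\wedge$, so $G^\wedge$ admits an invariant metric. A Cauchy sequence in $G^\wedge$ converges uniformly on each $K_n$ to a homomorphism $G\to\T$. The limit is continuous on each $K_n$ and hence on $G$. Thus the metric is complete.

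By \ref{transfer}, nuclearity follows once we show that for every nonempty compact set $K\subseteq G$, every $c>0$ and every $m\in\N$ there is $n\in\N$ with
\begin{equation}\label{goal}
\rho_k(K,V_n)\le ck^{-m}\qquad(k\in\N).
\end{equation}
Suppose that this fails for some $K,c,m$. By \ref{finite}, for every $n$ there are $k_n\in\N$ and a nonempty finite set $S_n\subseteq V_n$ with
\begin{equation}\label{bad}
\rho_{k_n}(K,S_n)>ck_n^{-m}.
\end{equation}
Put
$$U:=\Big\{x\in G\ \Big|\ |[x,\chi]|<\tfrac14\ \text{for all}\ \chi\in\bigcup_jS_j\Big\}.$$
Each of these conditions is open, and on $K_n$ those with $\chi\in\bigcup_{j\ge n}S_j\subseteq V_n$ hold automatically. Only finitely many remain, so $U\cap K_n$ is open in $K_n$. Hence $U$ is an open neighborhood of $0$, and $S_n\subseteq U^\triangleright$ for all $n$.

By \ref{key}, there is a neighborhood $W\subseteq U$ of $0$ with $\rho_k(W,U^\triangleright)\le c(2k)^{-m}$ for all $k$. Choose a finite set $F\subseteq K$ with $K\subseteq F+W$, put $r:=|F|$, and write every $a\in K$ as $a=u_a+w_a$ with $u_a\in F$ and $w_a\in W$. Fix $n$ so large that $K\subseteq K_n$ and $\frac1{4n}\le\frac c2(2r)^{-m}$. For $\chi\in S_n$ we have $|[u_a,\chi]|<\frac1{4n}$ and $|[w_a,\chi]|<\frac14$, and therefore
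$$[a,\chi]=[u_a,\chi]+[w_a,\chi]\qquad(a\in K,\ \chi\in S_n).$$
As a matrix on $K\times S_n$, the first summand has entries of modulus less than $\frac1{4n}$, and it has rank at most $r$ because it has at most $r$ different rows. The distance of the second summand to the matrices of rank less than $k$ is at most $\rho_k(W,U^\triangleright)$. Using the smallness of the first summand for $k\le2r$ and its rank for $k>2r$, we obtain
\begin{align*}
\rho_k(K,S_n)&\le\tfrac1{4n}+c(2k)^{-m}\le ck^{-m}&&(k\le2r),\\
\rho_k(K,S_n)&\le\rho_{k-r}(W,U^\triangleright)\le c(2k-2r)^{-m}\le ck^{-m}&&(k>2r).
\end{align*}
For $k=k_n$ this contradicts \eqref{bad}. So \eqref{goal} holds and $G^\wedge$ is nuclear.
\end{proof}

For the reader's convenience, we add the two other results announced in the abstract of \cite{A}. They follow from \ref{main} and standard facts.

\begin{Corollary}
If a nuclear locally convex space $E$ is a $k_\omega$--space, then its dual $E'_{co}$ with the compact--open topology is a nuclear Fr\'echet space.
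\end{Corollary}

\begin{proof}
The map $f\mapsto e^{2\pi if}$ is an isomorphism of topological groups $E'_{co}\to E^\wedge$ (\cite{Smith}). For topological vector spaces, being a nuclear group is equivalent to being a nuclear locally convex space ((8.9) in \cite{Buch}). Now apply \ref{main}.
\end{proof}

A group $G$ is {\bf reflexive} if the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism. It is {\bf strongly reflexive} if reflexivity holds for the closed subgroups and the Hausdorff quotients of both $G$ and $G^\wedge$.

\begin{Corollary}
Nuclear $k_\omega$--groups are strongly reflexive.
\end{Corollary}

\begin{proof}
We argue as in (6.12) of \cite{A}. A $k_\omega$--group is complete (\cite{Raikov}) and has a continuous evaluation map (\cite{Noble}), while the evaluation map of a complete nuclear group is an open isomorphism ((21.5) in \cite{Diss}). So nuclear $k_\omega$--groups are reflexive. This covers the closed subgroups and Hausdorff quotients of such a group $G$, since they are again nuclear $k_\omega$--groups. Completely metrizable nuclear groups are strongly reflexive ((17.3) in \cite{Buch}), and by \ref{main} this covers the closed subgroups and Hausdorff quotients of $G^\wedge$.
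\end{proof}

\begin{thebibliography}{10}

\bibitem{Diss} Au\ss{}enhofer, L., {\sl Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups}, Dissertationes Math. {\bf 384} (1999).

\bibitem{A} Au\ss{}enhofer, L., {\sl On the nuclearity of dual groups}, arXiv:1209.3993 (2012).

\bibitem{Buch} Banaszczyk, W., {\sl Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, Berlin, 1991.

\bibitem{BG} B\'ar\'any, I. and Grinberg, V.S., {\sl On some combinatorial questions in finite--dimensional spaces}, Linear Algebra Appl. {\bf 41} (1981), 1--9.

\bibitem{BF} Beck, J. and Fiala, T., {\sl ``Integer--making'' theorems}, Discrete Appl. Math. {\bf 3} (1981), 1--8.

\bibitem{KMR} Kashin, B.S., Malykhin, Yu.V. and Ryutin, K.S., {\sl Kolmogorov width and approximate rank}, Trudy Mat. Inst. Steklova {\bf 303} (2018), 155--168.

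\bibitem{Noble} Noble, N., {\sl $k$--groups and duality}, Trans. Amer. Math. Soc. {\bf 151} (1970), 551--561.

\bibitem{Raikov} Ra\u{\i}kov, D.A., {\sl On $B$--complete topological vector groups} (Russian), Studia Math. {\bf 31} (1968), 295--306.

\bibitem{Smith} Smith, M., {\sl The Pontrjagin duality theorem in linear spaces}, Ann. of Math. (2) {\bf 56} (1952), 248--253.

\end{thebibliography}

\end{document}
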